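\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Weak conditional propagation of chaos for systems with nearly stable jumps and irregular coefficients}
\author{Claude}
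\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles on the line which jump at a position dependent rate. Each jump displaces all the other particles by a small common amount, whose law is attracted to a strictly $\alpha$-stable law. For Lipschitz coefficients, L\"ocherbach, Loukianova and Marini proved that the empirical measure converges, on path space, to the solution of a conditional McKean--Vlasov equation with a common stable noise. We show that this noise, which exists only in the limit, makes Lipschitz continuity unnecessary. The convergence holds for every $\alpha\in(0,2]$ if the drift is $\beta$-H\"older in the position with $\alpha+\beta>1$, and if the increments of the jump rate and of the jump size are dominated by those of a monotone $\beta$-H\"older function. For $\alpha>1$ all three coefficients may be discontinuous. The finite system can then have many solutions, and they all have the same limit. We prove that the condition $\alpha+\beta>1$ is exact, endpoint included, and that the bound on the variation of the jump rate cannot be omitted.
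\end{abstract}

\section{Introduction}

The object of this paper is the limit as $N\to\infty$ of the system
\begin{multline}\label{eq:fin}
X^{N,i}_t=X^{N,i}_0+\int_0^t b(X^{N,i}_s,\mu^N_s)\,ds+\int_{[0,t]\times\R_+\times\R}\psi(X^{N,i}_{s-},\mu^N_{s-})\ind_{\{z\le f(X^{N,i}_{s-})\}}\pi^i(ds,dz,du)\\
+\frac1{c_N}\sum_{j\ne i}\int_{[0,t]\times\R_+\times\R}u\,\ind_{\{z\le f(X^{N,j}_{s-})\}}\pi^j(ds,dz,du),\qquad 1\le i\le N.
\end{multline}
Here $\mu^N=N^{-1}\sum_i\delta_{X^{N,i}}$, and the $\pi^j$ are independent Poisson measures with intensity $ds\,dz\,\nu(du)$. The law $\nu$ is attracted to a strictly $\alpha$-stable law, with norming constants $c_N$. Three mechanisms are at work.
\begin{enumerate}
\item Particle $i$ fires at rate $f(X^{N,i})$ and then makes a \emph{main jump} of size $\psi$.
\item The same event moves all the other particles by $u/c_N$, where $u\sim\nu$. These are the \emph{collateral jumps} of \cite{ADF}.
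\item Between two firings the particles are transported by the drift $b$.
\end{enumerate}
In models of neurons, $f$ is the spiking rate and $u$ a random synaptic weight. One of the simplest choices for $f$ is a step function, which describes a firing threshold.

The collateral jumps add up to a common noise. This was shown in \cite{ELL} when $\nu$ has a finite variance, and in \cite{LL,LLMs,LLMw} in the stable case. The limit is the conditional McKean--Vlasov equation
\begin{equation}\label{eq:lim}
\begin{split}
\bar X_t&=\bar X_0+\int_0^t b(\bar X_s,\bar\mu_s)\,ds+\int_{[0,t]\times\R_+}\psi(\bar X_{s-},\bar\mu_{s-})\ind_{\{z\le f(\bar X_{s-})\}}\bar\pi(ds,dz)+J_t,\\
J_t&=\int_{[0,t]}\big(\bar\mu_{s-}(f)\big)^{1/\alpha}dS^\alpha_s,
\end{split}
\end{equation}
where $S^\alpha$ is a strictly stable process and $\bar\mu$ is the law of $\bar X$ given the common noise. Our starting point is Theorem 3.1 of L\"ocherbach, Loukianova and Marini \cite{LLMw}, which gives the convergence in law of $\mu^N$ to $\bar\mu$ on path space. It assumes that $b,\psi,f$ are Lipschitz continuous, that $\alpha\notin\{1,2\}$ and $c_N=N^{1/\alpha}$, that the initial law has moments, and that $\psi\equiv0$ if $\alpha>1$. Later work gives rates of convergence for an emerging Brownian noise \cite{BL1,BL2} and conditional fluctuations for $\alpha<1$ \cite{Au}, again with Lipschitz or smoother coefficients.

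Our main result, Theorem \ref{theo:main}, replaces Lipschitz continuity in the position by $\beta$-H\"older continuity with
\[
\alpha+\beta>1,
\]
or by the corresponding Dini condition. For $f$ and $\psi$ we also ask for a bound on the variation. When $\alpha>1$ one can take $\beta=0$. The drift then only has to be almost everywhere continuous in the position, and threshold rates are allowed. The other restrictions of \cite{LLMw} just listed disappear as well. In this generality \eqref{eq:fin} is ill-posed, since between firings it is an ordinary differential equation with a non-Lipschitz field. Nevertheless all its solutions have the same limit.

Theorem \ref{theo:sharp} shows where this stops. For $\alpha+\beta<1$ the empirical measures need not converge. For $\alpha+\beta=1$ the limit equation can lose uniqueness in law. It can also lose uniqueness when $b$ and $\psi$ are Lipschitz and $f$ is $\beta$-H\"older of unbounded variation, for any $\beta\in((1-\alpha)^+,1-\alpha/2)$. We do not know whether the bound on the variation can be omitted when $\beta\ge1-\alpha/2$, and we give no rate of convergence.

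For a single equation $dX=b(X)dt+dS$ the threshold $\alpha+\beta=1$ goes back to Tanaka, Tsuchiya and Watanabe \cite{TTW}; see also \cite{Pr,ABM}, and \cite{Si,CMP} for the associated Schauder estimates. These results do not apply to \eqref{eq:lim}. The state is now a measure, and the noise moves it in one direction only, that of translations. There is no individual diffusion, and the intensity of the noise depends on the unknown. The closest work we know on regularization by a one-dimensional common noise is that of Cardaliaguet and Jourdain \cite{CJ}. They allow a drift which is only measurable in the conditional mean, but in the absence of individual noise they require it to be Lipschitz in the position.

Our proof has three parts.
\begin{itemize}
\item We measure time by the integrated firing rate, as in the tightness proof of \cite{LLMw}. In this clock the common noise is an additive L\'evy process and can be treated path by path, in the spirit of \cite{CDFM}.
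\item We show that every limit point of $\mu^N$ solves the limit equation.
\item We prove an $L^1$ stability estimate for mollified coefficients which does not depend on the mollification. This is the main step. It uses a resolvent, as in Zvonkin's method \cite{Zv}, and the classical one-dimensional device of taking the maximum and the minimum of two solutions. Regularity along translations comes from a Campanato iteration, as in \cite{Si}. The new point is that the sensitivity of the resolvent to the measure is bounded by the \emph{square} of its sensitivity to the position. Smoothing in one direction is therefore enough to close the estimate.
\end{itemize}

Section \ref{sec:not} fixes notation and Section \ref{sec:model} contains the assumptions and the results. Limit points are studied in Section \ref{sec:tight} and identified in Section \ref{sec:uniq}. The counterexamples are built in Section \ref{sec:sharp}. Two auxiliary lemmas are proved in the Appendix.

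\section{Notation}\label{sec:not}

We write $\D=D(\R_+,\R)$, with the $J_1$ topology. Spaces $\cP(\cdot)$ of probability measures carry the weak topology. For $\rho\in\cP(\D)$, $\rho_t$ and $\rho_{t-}$ are its images by $\gamma\mapsto\gamma_t$ and $\gamma\mapsto\gamma_{t-}$.

Points of $\R\times\cP(\R)$ are written $y=(x,m)$, $y'=(x',m')$. We denote by $\theta_hm$ the translate of $m$ by $h$, and put $\theta_hy=(x+h,\theta_hm)$.

Let $q_m$ be the quantile function of $m$. For a nondecreasing $V:\R\to\R$ set
\[
W_V(m,m')=\int_0^1|V(q_m(u))-V(q_{m'}(u))|\,du\in[0,\infty].
\]
For $V(x)=x$ this is the Wasserstein distance $W_1$. Since the monotone coupling is optimal on the line,
\begin{equation}\label{eq:WV}
W_V(\cL(\xi),\cL(\xi'))\le\E|V(\xi)-V(\xi')|\quad\text{for all real random variables }\xi,\xi'.
\end{equation}

A \emph{modulus} is a concave nondecreasing function $\omega:\R_+\to\R_+$ with $\omega(0)=0$. It may jump at $0$. The ratio $\omega(r)/r$ is nonincreasing, so that $\omega(r')\le\omega(r)(1+r'/r)$ for $r>0$, $r'\ge0$.

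Throughout, $S$ is a non-deterministic strictly $\alpha$-stable L\'evy process with $\alpha\in(0,2]$. If $\alpha<2$, its L\'evy measure is $\nu^\alpha$. For $R>0$ we decompose
\begin{equation}\label{eq:split}
S=S'+S'',
\end{equation}
where $S'$ is the compensated sum of the jumps of size at most $R$, and $S'=S$ if $\alpha=2$. The two L\'evy processes $S',S''$ are independent. By scaling, $\E|S'_t|\le CR$ for $t\le R^\alpha$, and $S'_{R^\alpha}/R$ has a density $p$ which does not depend on $R$. This density is a Schwartz function. Indeed its Fourier transform is $O(e^{-c|u|^\alpha})$, and the derivatives of its characteristic exponent grow at most linearly.

Filtrations satisfy the usual conditions. An $(\cF_t)$-L\'evy process or $(\cF_t)$-Poisson measure is adapted, and its increments after $t$ are independent of $\cF_t$. If one of each is given and they are independent, they have no common jump. The product of their exponential martingales is then a martingale, so their increments are \emph{jointly} independent of $\cF_t$.

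\section{Model, assumptions and main results}\label{sec:model}

\subsection{The finite system}

The functions $b,\psi:\R\times\cP(\R)\to\R$ and $f:\R\to\R_+$ are bounded and Borel. Let $b_-\le b\le b_+$ be the lower and upper semicontinuous envelopes of $b$.

A \emph{solution} of \eqref{eq:fin} is an adapted c\`adl\`ag process on a filtered space on which $(\pi^j)_{j\le N}$, seen as one measure, is an $(\cF_t)$-Poisson measure. The drift term is understood as $\int_0^tv^{N,i}_sds$, where
\begin{equation}\label{eq:incl}
b_-(X^{N,i}_s,\mu^N_s)\le v^{N,i}_s\le b_+(X^{N,i}_s,\mu^N_s)\quad\text{for a.e. }s.
\end{equation}
Every solution in the ordinary sense is of this kind, and the two notions agree when $b$ is continuous.

Solutions always exist. Indeed, between firings \eqref{eq:incl} is a differential inclusion in $\R^N$ whose right-hand side is bounded and upper semicontinuous, with nonempty compact convex values. Its set of global solutions is nonempty and compact, and it has a closed graph as a function of the initial point \cite[Chapter 2]{AC}. We choose a Borel selection and restart it at each firing time. These times do not accumulate, because $f$ is bounded.

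\subsection{Assumptions}

\begin{assumption}\label{ass:nu}
If $U_1,U_2,\dots$ are i.i.d.\ with law $\nu$, then $(U_1+\dots+U_N)/c_N$ converges in law to $S_1$, where $0<c_N\to\infty$.
\end{assumption}

\begin{assumption}\label{ass:reg}
We have $\inf f>0$. There are a modulus $\omega$, a function $V$ and a constant $C_0$ such that
\begin{gather}
\int_0^1r^{\alpha-2}\omega(r)\,dr<\infty,\label{eq:dini}\\
x'-x\le V(x')-V(x)\le\omega(x'-x)\quad\text{for }x\le x',\label{eq:V}
\end{gather}
and, for all $y,y'$,
\begin{align*}
|b(y)-b(y')|&\le C_0\big(\omega(|x-x'|)+W_V(m,m')\big),\\
|\psi(y)-\psi(y')|+|f(x)-f(x')|&\le C_0\big(|V(x)-V(x')|+W_V(m,m')\big).
\end{align*}
\end{assumption}

\begin{assumption}\label{ass:cont}
There is a Borel set $\cN\subset\R$ of Lebesgue measure zero, empty if $\alpha\le1$, with the following property. The function $f$ is continuous at each point outside $\cN$, and $b,\psi$ are continuous at each $(x,m)$ such that $x\notin\cN$ and $m(\cN)=0$. Such points $(x,m)$ are called \emph{good}.
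\end{assumption}

\begin{assumption}\label{ass:init}
$\mu^N_0$ converges in probability to some deterministic $\nu_0\in\cP(\R)$.
\end{assumption}

\begin{example}\label{ex}
Note that $W_1\le W_V$, by \eqref{eq:V}.
\begin{enumerate}
\item The assumptions of \cite[Theorem 3.1]{LLMw} imply ours, with $V(x)=x$, $\omega(r)=r$ and $\cN=\emptyset$. The Lipschitz bounds imposed there on measures with a first moment extend to all measures: project onto $[-M,M]$, let $M\to\infty$ and use weak continuity.
\item The modulus $\omega(r)=C(r^\beta+r)$, $0<\beta\le1$, satisfies \eqref{eq:dini} exactly when $\alpha+\beta>1$. In this case $b$ may be any bounded continuous function with $|b(y)-b(y')|\le C(|x-x'|^\beta+W_1(m,m'))$. The functions $f$ and $\psi=\psi(x)$ may be differences of bounded monotone $\beta$-H\"older functions, with $\inf f>0$.
\item If $\alpha>1$, we can take $\omega(r)=C(1+r)$ for $r>0$. This allows $b(x,m)=b_0(x)+\int b_1(x-x')m(dx')$, where $b_0$ is any bounded, almost everywhere continuous Borel function and $b_1$ is bounded and Lipschitz. The functions $f$ and $\psi=\psi(x)$ may be any bounded functions whose variation on unit intervals is uniformly bounded, with $\inf f>0$. For $V$ one takes $x$ plus their variation functions. An instance is the threshold rate $f=a_0+a_1\ind_{[x_0,\infty)}$, with $a_0,a_1>0$.
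\end{enumerate}
\end{example}

\subsection{The limit system}

\begin{definition}\label{def}
A \emph{solution} of \eqref{eq:lim} consists of a filtered space, an $(\cF_t)$-L\'evy process $S^\alpha$ distributed as $S$, an $(\cF_t)$-Poisson measure $\bar\pi$ on $\R_+^2$ with Lebesgue intensity, an adapted c\`adl\`ag process $\bar X$, and a complete $\sigma$-field $\cC$, such that
\begin{enumerate}
\item $S^\alpha$ is $\cC$-measurable, $\bar X_0\sim\nu_0$, and $(\bar X_0,\bar\pi)$ is independent of $\cC$;
\item the marginals $\bar\mu_t$ of $\bar\mu=\cL(\bar X\mid\cC)$ are adapted;
\item equation \eqref{eq:lim} holds.
\end{enumerate}
\end{definition}

The strong solution used in \cite{LLMs,LLMw} is a solution in this sense, with $\cC=\sigma(S^\alpha)$.

\subsection{Main results}

\begin{theorem}\label{theo:main}
Let $\alpha\in(0,2]$ and let Assumptions \ref{ass:nu}--\ref{ass:init} hold.
\begin{enumerate}
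\item Equation \eqref{eq:lim} has a solution. The law of $(\bar X,\bar\mu,J)$ is the same for all solutions, and $\bar\mu=\cL(\bar X\mid J)$.
\item For any choice of solutions of \eqref{eq:fin}, $\mu^N$ converges in law to $\bar\mu$ in $\cP(\D)$.
\end{enumerate}
\end{theorem}

By Example \ref{ex}, this contains \cite[Theorem 3.1]{LLMw}. Combining it with \cite[Proposition 7.20]{Al} gives the conditional propagation of chaos.

\begin{corollary}
If moreover the solutions of \eqref{eq:fin} are exchangeable, then for each $k$ the vector $(X^{N,1},\dots,X^{N,k})$ converges in law in $\D^k$ to $k$ processes which, given $\bar\mu$, are i.i.d.\ with law $\bar\mu$.
\end{corollary}

In the next statement, \emph{uniqueness fails} means that \eqref{eq:lim} has two solutions with the same initial law whose measures $\bar\mu$ have different laws.

\begin{theorem}\label{theo:sharp}
Let $\alpha<2$ and $\E e^{iuS_1}=e^{-|u|^\alpha}$.
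\begin{enumerate}
\item[(a)] Let $0<\beta<1-\alpha$, $b(x)=\sgn(x)(|x|^\beta\wedge1)$, $f\equiv1$ and $\psi\equiv0$, and let Assumption \ref{ass:nu} hold. There are deterministic initial values with $\mu^N_0\to\delta_0$ such that, for any choice of solutions, $\mu^N$ does not converge in law.
\item[(b)] Let $\alpha\le1$. Uniqueness fails for some coefficients which satisfy Assumption \ref{ass:reg}, apart from \eqref{eq:dini}, with $\omega(r)=C(r^{1-\alpha}+r)$ for $r>0$. They satisfy the continuity requirements of Assumption \ref{ass:cont}, with $\cN=\emptyset$ if $\alpha<1$ and $\cN=\{0\}$ if $\alpha=1$.
\item[(c)] Let $(1-\alpha)^+<\beta<1-\alpha/2$. Uniqueness fails for some bounded continuous $b$ which is Lipschitz for $|x-x'|+W_1(m,m')$, some constant $\psi$, and some $\beta$-H\"older $f$ with values in $[1/2,3/2]$.
\end{enumerate}
\end{theorem}

Assumption \ref{ass:cont} cannot simply be deleted either. Take $\alpha>1$, $\nu$ carried by $\mathbb Z$, $X_0^{N,i}=0$, $f\equiv1$ and $\psi\equiv0$. Let $b$ be $0$ on the countable set $\bigcup_Nc_N^{-1}\mathbb Z$ and $1$ elsewhere. Then \eqref{eq:fin} has a solution with zero drift. Its empirical measure converges to $\delta_S$, which does not solve \eqref{eq:lim}.

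\subsection{Main steps of the proof of Theorem \ref{theo:main}}

\noindent\textbf{Step 1: Change of clock.} Define
\[
B(y)=\frac{b(y)}{m(f)},\qquad F(y)=\frac{f(x)}{m(f)},\qquad H(y,z)=\psi(y)\ind_{\{z\le F(y)\}}.
\]
We have $|m(f)-m'(f)|\le C_0W_V(m,m')$. Hence there is $K\ge1$ such that $|B|,F,|H|\le K$, $H(y,z)=0$ for $z>K$, and
\begin{equation}\label{eq:struct}
\begin{split}
|B(y)-B(y')|&\le K\big(\omega(|x-x'|)+W_V(m,m')\big),\\
\int_0^K|H(y,z)-H(y',z)|\,dz&\le K\big(|V(x)-V(x')|+W_V(m,m')\big).
\end{split}
\end{equation}
If $y_n\to y$ with $y$ good, and $z_n\to z\ne F(y)$, then Assumption \ref{ass:cont} gives
\begin{equation}\label{eq:good}
m_n(f)\to m(f),\qquad b_\pm(y_n)/m_n(f)\to B(y),\qquad H(y_n,z_n)\to H(y,z).
\end{equation}

Consider the equation
\begin{equation}\label{eq:clock}
Z_t=Z_0+S_t+\int_0^tB(Z_s,\rho_s)\,ds+\int_{[0,t]\times[0,K]}H(Z_{s-},\rho_{s-},z)\,\pi(ds,dz),\qquad\rho=\cL(Z\mid\cC).
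\end{equation}
Its solutions are defined as in Definition \ref{def}, with $(Z,\rho,S,\pi)$ in place of $(\bar X,\bar\mu,S^\alpha,\bar\pi)$. By Lemma \ref{lem:clock}, solutions of \eqref{eq:lim} and of \eqref{eq:clock} correspond to each other through
\begin{equation}\label{eq:corr}
\bar X=Z\circ A,\qquad J=S\circ A,\qquad A_t=\int_0^t\bar\mu_s(f)\,ds,\qquad A^{-1}_t=\int_0^t\frac{ds}{\rho_s(f)}.
\end{equation}

\noindent\textbf{Step 2: Tightness and representation.} The following is proved in Section \ref{sec:tight}.

\begin{proposition}\label{prop:repr}
Every subsequence of $(\mu^N)$ has a further subsequence which converges in law to the measure $\bar\mu$ of some solution of \eqref{eq:lim}.
\end{proposition}

\noindent\textbf{Step 3: Identification.} The following is proved in Section \ref{sec:uniq}.

\begin{proposition}\label{prop:ident}
There is a measurable map $\Phi$ such that every solution of \eqref{eq:clock} with initial law $\nu_0$ satisfies $Z=\Phi(Z_0,S,\pi)$ a.s.
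\end{proposition}

\subsection{Proof of Theorem \ref{theo:main}}

Since \eqref{eq:fin} has solutions, Proposition \ref{prop:repr} gives a solution of \eqref{eq:lim}. Take any solution, and pass to \eqref{eq:clock}. By Proposition \ref{prop:ident} and the independence of $(Z_0,\pi)$ and $\cC$, the measure $\rho$ is the image of $\cL(Z_0,\pi)$ by $\Phi(\cdot,S,\cdot)$. By \eqref{eq:corr}, $A$ and $\bar\mu$ are then fixed functions of $S$, and $(\bar X,\bar\mu,J)$ is a fixed function of $(Z_0,S,\pi)$. This gives uniqueness in law, and Proposition \ref{prop:repr} now gives assertion 2.

Finally, $A$ can be read from $J=S\circ A$. If $\alpha=2$, it is proportional to the quadratic variation of $J$. If $\alpha<2$, the law of large numbers gives
\[
A_t=\lim_{\eps\to0}\ \#\{s\le t:|\Delta J_s|>\eps\}\big/\nu^\alpha(\{|r|>\eps\}).
\]
So $S$, and hence $\bar\mu$, is $\sigma(J)$-measurable. As $\sigma(J)\subset\cC$, we get $\bar\mu=\cL(\bar X\mid J)$. \qed

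\section{Tightness and representation of the limit points}\label{sec:tight}

We prove Proposition \ref{prop:repr}. We shall use the following form of the continuous mapping theorem: if $Q_n\to Q$ weakly, and if for $Q$-a.e.\ $w$ we have $g_n(w_n)\to g(w)$ whenever $w_n\to w$, then $Q_n\circ g_n^{-1}\to Q\circ g^{-1}$.

\medskip\noindent\textbf{Step 1.} Apply Lemma \ref{lem:clock} with $a_s=\mu^N_{s-}(f)$. Let $A^N$ be the resulting clock and $(\mathcal G^N_t)$ the new filtration. Put $Z^{N,i}=X^{N,i}\circ(A^N)^{-1}$, and let $\rho^N$ be the empirical measure of these paths. The transformed measures $\pi^{N,i}$ are independent $(\mathcal G^N_t)$-Poisson measures with intensity $dt\,dz\,\nu(du)$. Particle $i$ fires at the atoms of $\pi^{N,i}$ for which $z\le F(Z^{N,i}_{t-},\rho^N_{t-})$.

Let $\Lambda^N$ be the sum of the marks $u/c_N$ over all firings. Since $\sum_iF(Z^{N,i}_{t-},\rho^N_{t-})=N$, the marked process of firings has compensator $N\,dt\,\nu(du)$. So $\Lambda^N$ is a compound Poisson $(\mathcal G^N_t)$-L\'evy process. By Assumption \ref{ass:nu} and \cite[VII.3.6]{JS}, it converges in law to $S$ in $\D$.

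Let $(T^{N,i}_k,z^{N,i}_k)_{k\ge1}$ be the time-ordered atoms of $\pi^{N,i}$ with $z\le K$. Then
\begin{equation}\label{eq:dec}
Z^{N,i}=X_0^{N,i}+\Lambda^N+G^{N,i}+\sum_kj^{N,i}_k\ind_{[T_k^{N,i},\infty)}-E^{N,i},
\end{equation}
where the terms are as follows.
\begin{itemize}
\item $G^{N,i}$ is $K$-Lipschitz, with derivative between the values $b_\pm(Z^{N,i}_t,\rho^N_t)/\rho^N_t(f)$.
\item $j^{N,i}_k=H(Z^{N,i}_{T-},\rho^N_{T-},z^{N,i}_k)$, with $T=T_k^{N,i}$.
\item $E^{N,i}$ is the contribution of particle $i$ to $\Lambda^N$.
\end{itemize}
On $[0,t]$, $|E^{N,i}|$ is at most $c_N^{-1}\int_{[0,t]\times[0,K]\times\R}|u|\,d\pi^{N,i}$. The last integral is finite, and its law depends neither on $N$ nor on $i$. Thus $E^{N,i}\to0$ locally uniformly in probability, uniformly in $i$.

\medskip\noindent\textbf{Step 2.} Attach to particle $i$ the label
\[
w^{N,i}=\big(X_0^{N,i},(T^{N,i}_k,z^{N,i}_k)_k,G^{N,i},(j^{N,i}_k)_k\big).
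\]
Labels lie in a product of four Polish spaces, sequences being given the product topology. The last two factors are compact. Let $Q^N$ be the empirical measure of the labels. The sequences of atoms are i.i.d., with a law $\Pi$ not depending on $N$, and they are independent of the initial values. So the marginal of $Q^N$ on the first two factors converges in probability to $\nu_0\otimes\Pi$, and $(Q^N)$ is tight.

Let $\iota$ be uniform on $\{1,\dots,N\}$ and independent of the system. Along a subsequence,
\[
(Q^N,\Lambda^N,w^{N,\iota})\to(Q,S,w)\quad\text{in law},\qquad w=(Z_0,(T_k,z_k)_k,G,(j_k)_k).
\]
Put $\cC=\sigma(Q,S)$ and $\pi=\sum_k\delta_{(T_k,z_k)}$. The identity $\cL(w^{N,\iota}\mid Q^N,\Lambda^N)=Q^N$ passes to the limit and gives $\cL(w\mid\cC)=Q$. In particular $(Z_0,\pi)$ is independent of $\cC$, with law $\nu_0\otimes\Pi$.

Set $\Gamma(w,\gamma)=Z_0+\gamma+G+\sum_kj_k\ind_{[T_k,\infty)}$. This map is continuous into $\D$ at $(w,\gamma)$ if no $T_k$ is a jump time of $\gamma$. For each $\gamma$, this condition holds for $\Pi$-almost all sequences. Define $Z=\Gamma(w,S)$, and let $\rho=\cL(Z\mid\cC)$, which is the image of $Q$ by $\Gamma(\cdot,S)$. By \eqref{eq:dec} and the continuous mapping theorem,
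\[
(Q^N,\Lambda^N,w^{N,\iota},Z^{N,\iota},\rho^N)\to(Q,S,w,Z,\rho)\quad\text{in law}.
\]

\medskip\noindent\textbf{Step 3.} Let $(\cF_t)$ be the usual augmentation of the filtration generated by $Z_0$, $S$, $G$, $(\rho_t)$ and the point process $(T_k,z_k,j_k)_k$. The processes $S$ and $Z$ have no fixed time of discontinuity, and $\P(T_k=t)=0$. Hence $(\rho_t)$ has none either, and all finite-dimensional distributions of these objects converge. Before the limit, the increments of $\Lambda^N$ after $t$ are independent of $\mathcal G^N_t\vee\sigma(\iota)$, and so are those of $\pi^{N,\iota}$. Independence passes to the limit. So $S$ is an $(\cF_t)$-L\'evy process and $\pi$ an $(\cF_t)$-Poisson measure.

By Lemma \ref{lem:occ}, $\E\rho_t(\cN)=\P(Z_t\in\cN)=0$ for a.e.\ $t$. Thus $(Z_t,\rho_t)$ is good $dt\otimes\P$-a.e. The predictable set
\[
\{(t,z):(Z_{t-},\rho_{t-})\text{ is not good, or }z=F(Z_{t-},\rho_{t-})\}
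\]
is $dt\otimes dz\otimes\P$-null, so a.s.\ it contains no atom of $\pi$.

\medskip\noindent\textbf{Step 4.} By Skorokhod's representation theorem we may assume that the convergence of Step 2 is almost sure. Then $(Z^{N,\iota}_t,\rho^N_t)\to(Z_t,\rho_t)$ for a.e.\ $t$. By \eqref{eq:good} and dominated convergence, $G_t=\int_0^tB(Z_s,\rho_s)ds$.

The time $T_k$ has a density and is independent of $\cC$. So a.s.\ $S$ and $\rho$-almost every path are continuous at $T_k$. By \eqref{eq:dec} and the continuous mapping theorem, the left limit of $(Z^{N,\iota},\rho^N)$ at $T^{N,\iota}_k$ converges to $(Z_{T_k-},\rho_{T_k-})$. Step 3 and \eqref{eq:good} give $j_k=H(Z_{T_k-},\rho_{T_k-},z_k)$. After completing $\pi$ by an independent Poisson measure on $\{z>K\}$, we have a solution of \eqref{eq:clock}.

Finally $\rho^N_t(f)\to\rho_t(f)$ for a.e.\ $t$. So $(A^N)^{-1}=\int_0^\cdot ds/\rho^N_s(f)$ converges locally uniformly to $A^{-1}$, and $A^N\to A$. The measure $\mu^N$ is the image of $\rho^N$ by $\gamma\mapsto\gamma\circ A^N$. The map $(\gamma,A)\mapsto\gamma\circ A$ is continuous when the slopes of $A$ stay in a compact subset of $(0,\infty)$, by \cite[Lemma 7.3]{LLMw}. Hence $\mu^N$ converges to the measure $\bar\mu$ associated with $\rho$ by \eqref{eq:corr}. \qed

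\section{Identification of the limit}\label{sec:uniq}

In this section $C$ denotes constants which depend only on $K$, $\omega$ and the law of $S$. We put
\[
d(y,y')=|x-x'|+W_1(m,m'),\qquad d_V(y,y')=|V(x)-V(x')|+W_V(m,m')\ge d(y,y').
\]
For a process $\phi$ and $\lambda>0$ we write $\|\phi\|_\lambda=\E\int_0^\infty e^{-\lambda t}|\phi_t|\,dt$.

\subsection{A uniform estimate for regular coefficients}

Until Section \ref{sec:ident}, $(B,H,V)$ is an arbitrary \emph{regular} triple. This means that $B$ and $H$ are Borel and bounded by $K$, that \eqref{eq:V} and \eqref{eq:struct} hold, and that for some $L<\infty$ the function $V$ is $L$-Lipschitz and
\[
|B(y)-B(y')|+\int_0^K|H(y,z)-H(y',z)|\,dz\le L\,d(y,y').
\]
We look for a bound that does not involve $L$.

Fix $\gamma\in\D$ with $\gamma_0=0$, and $m\in\cP(\R)$. The equation
\begin{equation}\label{eq:path}
\xi_t=\xi_0+\gamma_t+\int_0^tB(\xi_s,\rho_s)\,ds+\int_{[0,t]\times[0,K]}H(\xi_{s-},\rho_{s-},z)\,\pi(ds,dz),\qquad\rho_t=\cL(\xi_t),\quad\rho_0=m,
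\end{equation}
has a unique solution, by Picard iteration in $L^1$ as in \cite{Gr}. No moment is needed, since $\xi_0+\gamma$ cancels in differences and the coefficients are bounded. For $y=(x,m)$, let $X^{y,\gamma}$ solve the same equation with the flow $(\rho_t)$ frozen and with initial value $x$. Put $Y^{y,\gamma}_t=(X^{y,\gamma}_t,\rho_t)$. This is a measurable non-anticipating functional of $(y,\gamma,\pi)$, and uniqueness gives the flow property.

We now substitute for $\gamma$ the process $S$, independent of $\pi$, and write $Y^y=(X^y,\rho)$. Then $Y^y$ and the pair $(Y^y,Y^{y'})$ are time-homogeneous Markov processes. We call $(\rho_t)$ the \emph{environment issued from} $m$. It is the conditional law of $\xi_t$ given any $\sigma$-field which contains $\sigma(S)$ and is independent of $(\xi_0,\pi)$. Define
\[
\kappa(\lambda)=\sup_{0<d(y,y')<\infty}\frac{\|d_V(Y^y,Y^{y'})\|_\lambda}{d(y,y')},\qquad\delta_0=\frac1{512K}.
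\]

\begin{proposition}\label{prop:key}
There is $\lambda_0$, depending only on $K$, $\omega$ and the law of $S$, such that $\kappa(\lambda_0)\le\delta_0$ for every regular triple.
\end{proposition}

For a bounded function $g$ with $|g(x)-g(x')|\le|V(x)-V(x')|$, let
\[
U_g(y)=\E\int_0^\infty e^{-\lambda t}g(X^y_t)\,dt .
\]
It is $\kappa(\lambda)$-Lipschitz for $d$. Let $\ell\le\kappa(\lambda)$ be the supremum over $g$ and $m$ of the Lipschitz constants of $x\mapsto U_g(x,m)$. Let $\ell_\theta$ be the supremum over $g$ and $y$ of the Lipschitz constants of $h\mapsto U_g(\theta_hy)$.

\subsection{Comparison of two particles}

Suppose that $S$ is an $(\cF_t)$-L\'evy process and that $\pi$ is an $(\cF_t)$-Poisson measure, independent of $S$. A \emph{particle} is an adapted process
\[
\xi_t=\xi_0+S_t+\int_0^tv_s\,ds+\int_{[0,t]\times[0,K]}j_s(z)\,\pi(ds,dz),
\]
with $v$ progressive, $j$ predictable and $|v|,|j|\le K$. Its \emph{defect} with respect to the environment $(\rho_t)$ issued from $m$ is
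\[
e_s(\xi)=|v_s-B(\xi_s,\rho_s)|+\int_0^K|j_s(z)-H(\xi_s,\rho_s,z)|\,dz .
\]
It only enters through time integrals, so we do not distinguish $s$ from $s-$.

\begin{lemma}\label{lem:two}
Suppose $\kappa(\lambda)\le\delta_0$. For any two particles, with defects taken in the same environment,
\begin{equation}\label{eq:two}
\|V(\xi)-V(\xi')\|_\lambda\le8\ell\,\big(\E|\xi_0-\xi'_0|+\|e(\xi)\|_\lambda+\|e(\xi')\|_\lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
We first show that every particle satisfies
\begin{equation}\label{eq:one}
\Big|\E\int_0^\infty e^{-\lambda t}g(\xi_t)\,dt-\E U_g(\xi_0,m)\Big|\le\ell\,\|e(\xi)\|_\lambda .
\end{equation}
Let $\delta>0$ and $t_k=k\delta$. Let $X^k$ solve the equation in the environment $(\rho_t)$ from time $t_k$ on, starting from $\xi_{t_k}$. By the flow property,
\[
\E U_g(\xi_{t_k},\rho_{t_k})=\E\int_{t_k}^{t_{k+1}}e^{-\lambda(t-t_k)}g(X^k_t)\,dt+e^{-\lambda\delta}\,\E U_g(X^k_{t_{k+1}},\rho_{t_{k+1}}).
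\]
Gr\"onwall's lemma gives $\E|X^k_t-\xi_t|\le e^{L\delta}\,\E\int_{t_k}^{t_{k+1}}e_s(\xi)ds$ for $t\in[t_k,t_{k+1}]$. Replace $X^k$ by $\xi$ in the identity above, multiply by $e^{-\lambda t_k}$ and sum over $k$. The terms in $U_g$ telescope, and the total error is at most $(\ell+L\delta)e^{(L+\lambda)\delta}\|e(\xi)\|_\lambda$. Letting $\delta\to0$ proves \eqref{eq:one}.

Next, $\xi\vee\xi'$ is again a particle. Indeed, $\xi-S$ and $\xi'-S$ are absolutely continuous between the atoms of $\pi$. So the drift of $\xi\vee\xi'$ is a.e.\ that of the higher particle. Its jump size is
\[
(\xi_{s-}+j_s(z))\vee(\xi'_{s-}+j'_s(z))-\xi_{s-}\vee\xi'_{s-},
\]
which lies between $j_s(z)$ and $j'_s(z)$. Using \eqref{eq:struct}, we obtain
\[
e(\xi\vee\xi')\le e(\xi)+e(\xi')+\int_0^K|j-j'|\,dz\le2e(\xi)+2e(\xi')+K|V(\xi)-V(\xi')|.
\]
The same holds for $\xi\wedge\xi'$. Apply \eqref{eq:one} to these two particles with $g=(V\wedge M)\vee(-M)$, subtract, and let $M\to\infty$. Since $V$ is increasing,
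\[
\|V(\xi)-V(\xi')\|_\lambda\le\ell\,\E|\xi_0-\xi'_0|+4\ell\big(\|e(\xi)\|_\lambda+\|e(\xi')\|_\lambda\big)+2K\ell\,\|V(\xi)-V(\xi')\|_\lambda .
\]
We may assume $\E|\xi_0-\xi_0'|<\infty$. Then the left side is finite, because $\E|\xi_t-\xi'_t|\le\E|\xi_0-\xi'_0|+Ct$. As $2K\ell\le1/2$, the last term is absorbed.
\end{proof}

\begin{lemma}\label{lem:red}
If $\kappa(\lambda)\le\delta_0$, then $\kappa(\lambda)\le48\,\ell_\theta$.
\end{lemma}

\begin{proof}
Let $d(y,y')<\infty$, and let $\rho,\rho'$ be the environments issued from $m,m'$. Put $D=\|W_V(\rho,\rho')\|_\lambda$. A solution in the environment $\rho'$ is a particle whose defect with respect to $\rho$ is at most $2KW_V(\rho_t,\rho'_t)$, by \eqref{eq:struct}.

First take the two solutions $\xi,\xi'$ of \eqref{eq:path} with $\gamma=S$ and $\E|\xi_0-\xi_0'|=W_1(m,m')$. By \eqref{eq:WV}, conditionally on $S$, we have $D\le\|V(\xi)-V(\xi')\|_\lambda<\infty$. So \eqref{eq:two} gives $D\le8\ell(W_1(m,m')+2KD)$, whence $D\le16\ell\,W_1(m,m')$.

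Next apply \eqref{eq:two} to $X^y$ and $X^{y'}$:
\begin{equation}\label{eq:sq}
\|V(X^y)-V(X^{y'})\|_\lambda\le8\ell|x-x'|+16K\ell D\le8\ell|x-x'|+256K\ell^2\,W_1(m,m').
\end{equation}
Since $256K\ell\le1/2$, the two bounds give $\kappa(\lambda)\le24\ell$. With $x=x'$, \eqref{eq:sq} also gives $|U_g(x,m)-U_g(x,m')|\le\frac\ell2W_1(m,m')$. Therefore
\[
|U_g(x+h,m)-U_g(x,m)|\le|U_g(x+h,m)-U_g(x+h,\theta_hm)|+|U_g(\theta_hy)-U_g(y)|\le\Big(\frac\ell2+\ell_\theta\Big)|h|.
\]
Thus $\ell\le2\ell_\theta$.
\end{proof}

\subsection{Smoothing along translations}

\begin{lemma}\label{lem:smooth}
If $\lambda\ge1$ and $\kappa(\lambda)\le1$, then
\[
\ell_\theta\le C\eps(\lambda),\qquad\text{where}\quad\eps(\lambda)=\lambda^{-1/2}+\int_0^{\lambda^{-1/2}}r^{\alpha-2}\omega(r)\,dr .
\]
\end{lemma}

\begin{proof}
Fix $g$, and put $u_y(h)=U_g(\theta_hy)$. These functions are bounded and Lipschitz, and $u_{\theta_ay}=u_y(a+\cdot)$. We measure their distance to affine functions by
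\[
\eta(R)=\sup_y\ \inf_{l\text{ affine}}\ \sup_{|h|\le R}|u_y(h)-l(h)|.
\]

\noindent\textbf{Step 1.} Fix $y$, $R\le1$ and $|h|\le R$, and put $T=R^\alpha$. With the decomposition \eqref{eq:split} and the same $\pi$, define
\[
Y=(X,\rho)=Y^{\theta_hy,S},\qquad\hat Y=(\hat X,\hat\rho)=Y^{y,S''},\qquad\sigma_t=h+S'_t.
\]
The process $\hat Y$ does not depend on $h$ and is independent of $S'$. Moreover $\E|\sigma_t|\le CR$ for $t\le T$. Let $\xi,\hat\xi$ be the corresponding solutions of \eqref{eq:path}, with $\hat\xi_0\sim m$ and $\xi_0=\hat\xi_0+h$. By \eqref{eq:WV}, conditionally on $(S',S'')$,
\[
\E\,d(Y_t,\theta_{\sigma_t}\hat Y_t)\le\delta_t:=\E|X_t-\sigma_t-\hat X_t|+\E|\xi_t-\sigma_t-\hat\xi_t|.
\]
The initial values and the noise cancel in both differences. So \eqref{eq:struct}, \eqref{eq:V}, \eqref{eq:WV} and Jensen's inequality give, for $t\le T$,
\[
\delta_t\le C\int_0^t\omega(\delta_s+CR)\,ds\le C\omega(R)\int_0^t(1+\delta_s/R)\,ds .
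\]
By \eqref{eq:dini}, $T\omega(R)/R=R^{\alpha-1}\omega(R)\le C\int_{R/2}^Rr^{\alpha-2}\omega(r)dr\le C$. Gr\"onwall's lemma then yields
\[
\delta_t\le CR^\alpha\omega(R)\le CR\qquad(t\le T).
\]
In particular $\E|g(X_t)-g(\hat X_t)|\le\omega(CR)\le C\omega(R)$.

Now use the Markov property of $Y$ at time $T$, and the fact that $U_g$ is $1$-Lipschitz. With $c=\E\int_0^Te^{-\lambda t}g(\hat X_t)dt$ and $p_R=R^{-1}p(\cdot/R)$, we get
\begin{equation}\label{eq:conv}
\big|u_y(h)-c-e^{-\lambda T}\varphi(h)\big|\le CR^\alpha\omega(R),\qquad\varphi(h)=\E\int u_{\hat Y_T}(a)\,p_R(a-h)\,da .
\end{equation}

\noindent\textbf{Step 2.} Fix any $y'$. For $k\in\mathbb Z$, there is an affine function $l_k$ within $\eta(R)$ of $u_{y'}$ on $[(k-1)R,(k+1)R]$. Then $|l_{k+1}-l_k|\le2\eta(R)$ on $[kR,(k+1)R]$. Hence $|l_{k+1}(a)-l_k(a)|\le C\eta(R)(1+|a/R-k|)$ for all $a$. Summing over $k$,
\[
|u_{y'}(a)-l_0(a)|\le C\eta(R)(1+|a|/R)^2,\qquad a\in\R .
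\]
The function $p$ is Schwartz, and $p_R''$ has integral zero against affine functions. So $|\varphi''(h)|\le C\eta(R)/R^2$ for $|h|\le R$. Taylor's formula and \eqref{eq:conv} give a constant $C_1\ge1$ such that
\begin{equation}\label{eq:camp}
\eta(\vartheta R)\le C_1\vartheta^2\eta(R)+CR^\alpha\omega(R)\qquad\text{for all }\vartheta,R\in(0,1].
\end{equation}

\noindent\textbf{Step 3.} For $|h|\le1$ we have $\E|X^{\theta_hy}_t-X^y_t|\le1+Ct$, so
\begin{equation}\label{eq:osc}
|u_y(h)-u_y(0)|\le\int_0^\infty e^{-\lambda t}\omega(1+Ct)\,dt\le C/\lambda .
\end{equation}
Take $\vartheta=1/(2C_1)$, $r_k=\vartheta^k\lambda^{-1/2}$ and $\eta_k=\eta(r_k)/r_k$. By \eqref{eq:osc} and \eqref{eq:camp},
\[
\eta_0\le C\lambda^{-1/2},\qquad\eta_{k+1}\le\tfrac12\eta_k+Cr_k^{\alpha-1}\omega(r_k)\le\tfrac12\eta_k+C\int_{r_{k+1}}^{r_k}r^{\alpha-2}\omega(r)\,dr .
\]
Hence $\sum_k\eta_k\le C\eps(\lambda)$.

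Consider the slopes $s_k=(u_y(r_k)-u_y(0))/r_k$. By \eqref{eq:osc}, $|s_0|\le C\lambda^{-1/2}$. Comparing $s_k$ and $s_{k+1}$ with the slope of the best affine approximation on $[-r_k,r_k]$ gives $|s_{k+1}-s_k|\le C\eta_k$. So $|u_y'(0)|\le C\eps(\lambda)$ whenever this derivative exists. As $y$ is arbitrary, $|u'_y|\le C\eps(\lambda)$ a.e.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:dini}, $\eps(\lambda)\to0$ as $\lambda\to\infty$. Lemmas \ref{lem:red} and \ref{lem:smooth} therefore give an integer $\lambda_0\ge1$, depending only on $K$, $\omega$ and the law of $S$, such that
\begin{equation}\label{eq:boot}
\lambda\ge\lambda_0\ \text{ and }\ \kappa(\lambda)\le\delta_0\quad\Longrightarrow\quad\kappa(\lambda)\le\delta_0/2 .
\end{equation}
Let $\mathcal R_\lambda$ be the resolvent of the pair $(Y^y,Y^{y'})$. By definition, $\mathcal R_\lambda d_V\le\kappa(\lambda)d\le\kappa(\lambda)d_V$. On nonnegative functions, $\mathcal R_{\lambda-1}=\sum_{k\ge1}\mathcal R_\lambda^k$. Hence
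\[
\kappa(\lambda-1)\le\sum_{k\ge1}\kappa(\lambda)^k\le2\kappa(\lambda)\qquad\text{if }\kappa(\lambda)\le1/2.
\]
Together with \eqref{eq:boot}, this shows that $\kappa(\lambda)\le\delta_0/2$ implies $\kappa(\lambda-1)\le\delta_0/2$, as long as $\lambda-1\ge\lambda_0$.

Finally, Gr\"onwall's lemma gives $\E\,d_V(Y^y_t,Y^{y'}_t)\le C_Le^{C_Lt}d(y,y')$, with a constant depending on $L$. So $\kappa(\lambda)\le\delta_0/2$ for all large integers $\lambda$, and we descend from there to $\lambda_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ident}}\label{sec:ident}

We return to the coefficients of Section \ref{sec:model} and mollify them along translations. Let $\chi_n$ be a smooth probability density supported in $[-1/n,1/n]$. Put
\[
B^n(y)=\int B(\theta_hy)\chi_n(h)dh,\quad H^n(y,z)=\int H(\theta_hy,z)\chi_n(h)dh,\quad V^n(x)=\int V(x+h)\chi_n(h)dh .
\]
Since $V$ is monotone,
\[
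\int|V(x+h)-V(x'+h)|\chi_n(h)dh=|V^n(x)-V^n(x')|,\qquad\int W_V(\theta_hm,\theta_hm')\chi_n(h)dh=W_{V^n}(m,m').
\]
So $(B^n,H^n,V^n)$ satisfies \eqref{eq:V} and \eqref{eq:struct} with the same $K$ and $\omega$.

This triple is regular. Indeed $V^n$ is Lipschitz, because $V(x+1)-V(x)\le\omega(1)$. By \eqref{eq:struct}, this gives the required bound for $H^n$, and the Lipschitz continuity of $B^n$ in $m$. Moreover $h\mapsto B^n(\theta_hy)$ is Lipschitz with constant $K\|\chi_n'\|_{L^1}$. As $(x+h,m)=\theta_h(x,\theta_{-h}m)$, the function $B^n$ is also Lipschitz in $x$.

Let $(Z,\rho)$ be a solution of \eqref{eq:clock}. Let $(Z^n,\rho^n)$ be the solution of \eqref{eq:path} with coefficients $B^n,H^n$, path $S$, and the same $Z_0$ and $\pi$. Then $Z^n=\Phi^n(Z_0,S,\pi)$ for a fixed measurable map $\Phi^n$, and $\rho^n_t=\cL(Z^n_t\mid\cC)$.

For the $n$-th triple and the environment $\rho^n$, the particle $Z^n$ has no defect. The particle $Z$ has defect at most $\Delta^n_t+2KW_{V^n}(\rho_t,\rho^n_t)$, where
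\[
\Delta^n_t=|B-B^n|(Z_t,\rho_t)+\int_0^K|H-H^n|(Z_t,\rho_t,z)\,dz .
\]
By \eqref{eq:WV}, conditionally on $\cC$, we have $\|W_{V^n}(\rho,\rho^n)\|_{\lambda_0}\le\|V^n(Z)-V^n(Z^n)\|_{\lambda_0}<\infty$. Proposition \ref{prop:key} allows us to apply Lemma \ref{lem:two} with $\ell\le\delta_0$. After absorbing the term in $W_{V^n}$, we obtain
\[
\|Z-Z^n\|_{\lambda_0}\le\|V^n(Z)-V^n(Z^n)\|_{\lambda_0}\le16\delta_0\|\Delta^n\|_{\lambda_0}.
\]
By Lemma \ref{lem:occ}, $(Z_t,\rho_t)$ is good $dt\otimes\P$-a.e. At a good point, $B^n\to B$ and $H^n(\cdot,z)\to H(\cdot,z)$ for a.e.\ $z$, by \eqref{eq:good}. So $\|\Delta^n\|_{\lambda_0}\to0$ by dominated convergence.

Thus $Z$ is the limit in $dt\otimes\P$-measure of $\Phi^n(Z_0,S,\pi)$. The law of $(Z_0,S,\pi)$ is the same for all solutions, and a c\`adl\`ag path is measurably determined by its class modulo null sets. This defines the map $\Phi$. \qed

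\section{Proof of Theorem \ref{theo:sharp}}\label{sec:sharp}

Here $\mathcal A$ is the generator of $S$, so that $\mathcal A\cos(n\,\cdot)=-n^\alpha\cos(n\,\cdot)$ for $n>0$. The letters $c,C$ denote positive constants.

\subsection{Proof of (a)}

We transfer the example of \cite{TTW} to the particle system. Let $q=1/(1-\beta)<1/\alpha$ and $\phi(t)=c_0t^q$. We take $c_0\in(0,1)$ so small that $\int_0^tb(\phi(s))ds\ge2\phi(t)$ for $t\le1$. We have
\[
\P\Big(\sup_{t\le2^{-k}}|S_t|>\phi(2^{-k-1})\Big)\le C2^{-k(1-\alpha q)},
\]
which is summable. So there is $T\in(0,1]$ such that $|S|\le\phi$ on $[0,T]$ with probability at least $3/4$.

Let $J^{N,i}$ be the collateral term in \eqref{eq:fin}. Since $f\equiv1$, it is a compound Poisson process whose law does not depend on $i$, and it converges in law to $S$. By a diagonal argument, there are $\eps_N\downarrow0$ such that, for large $N$, the event
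\[
\{|J^{N,i}|\le\phi+\eps_N/2\text{ on }[0,T]\}
\]
has probability at least $2/3$. Take $X^{N,i}_0=(-1)^N\eps_N$.

Let $N$ be even and work on this event. If $t\le T$ and $X^{N,i}\ge\phi$ on $[0,t)$, then $X^{N,i}_t\ge\eps_N/2+\phi(t)$. By right-continuity, $X^{N,i}$ belongs to the closed set $O=\{\gamma\in\D:\gamma\ge\phi\text{ on }[0,T)\}$. Thus $\E\mu^N(O)\ge2/3$ for large even $N$. In the same way $\E\mu^N(-O)\ge2/3$ for large odd $N$. The closed sets $O$ and $-O$ are disjoint, so the mean measures $\E\mu^N$ do not converge weakly. \qed

\subsection{Proof of (b)}

Let $h(x)=\sgn(x)(|x|^{1-\alpha}\wedge1)$, with $h(0)=1$ if $\alpha=1$. Take $f\equiv1$, $\psi\equiv0$, $\nu_0=\delta_0$ and
\[
b(x,m)=h(x)-2(M+1)\int_0^{1/2}h(q_m(u))\,du,
\]
where $M$ is chosen below. The stated hypotheses hold with $V(x)=x+h(x)$. The idea is that the interaction holds the population near the origin, where the term $h(x)$ tears it apart.

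\medskip\noindent\textbf{Step 1.} Let $X$ solve $X_t=S_t-M\int_0^th(X_s)ds$. Since $h$ is nondecreasing, this equation has a unique solution for each path of $S$, if for $\alpha=1$ we first read $h(0)$ as $[-1,1]$. In that case, for $0<\delta<t$,
\[
\P(X_t=0\mid\cF_{t-\delta})\le\P(|S_1|\le M)<1 .
\]
As $X_t=X_{t-}$ a.s., L\'evy's zero-one law gives $\P(X_t=0)=0$. So the equation holds as written.

For $\eps>0$ consider
\begin{equation}\label{eq:gap}
\zeta_t^\eps=\eps+\int_0^t\big(h(X_s+\zeta^\eps_s)-h(X_s)\big)ds .
\end{equation}
The Picard iterates started from $\eps+2t$ decrease. As $h$ is right-continuous, their limit is an adapted solution. It is nondecreasing in $t$ and in $\eps$. Hence $\zeta=\inf_\eps\zeta^\eps$ solves \eqref{eq:gap} with $\eps=0$.

Let $\xi\in\{0,1\}$ be a fair coin, known at time $0$ and independent of $S$. Put $\cC=\sigma(S)$. Then $\bar X=X$ solves \eqref{eq:lim} with $\bar\mu=\delta_X$, and $\bar X=X+\xi\zeta$ solves it with $\bar\mu=\frac12(\delta_X+\delta_{X+\zeta})$. It remains to show that $\P(\zeta_1>0)>0$.

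\medskip\noindent\textbf{Step 2.} Fix $q\in(0,\alpha)$ and a smooth $\phi\ge0$ with $\phi(a)=|a+1/2|^q$ for $a\notin(-1,0)$. The function $q\phi(a)-a\phi'(a)$ is bounded. Splitting the jumps at size $(1+|a|)/2$ gives $|\mathcal A\phi(a)|\le C(1+|a|)^{q-\alpha}$.

Let $\Psi(x,\zeta)=\zeta^q(M'-\phi(x/\zeta))$, where $M'\ge1$. With $a=x/\zeta$, the generator of $(X,\zeta^\eps)$ applied to $\Psi$ is
\begin{equation}\label{eq:gen}
-\zeta^{q-\alpha}\mathcal A\phi(a)+Mh(x)\zeta^{q-1}\phi'(a)+\big(h(x+\zeta)-h(x)\big)\zeta^{q-1}\big(qM'-q\phi(a)+a\phi'(a)\big).
\end{equation}
Let $|x|\le1/2$, $0<\zeta\le1/2$ and $r=|x|+\zeta\le1$. The first term of \eqref{eq:gen} is at least $-Cr^{q-\alpha}$. The third is nonnegative when $M'$ is large. Define the region $O=\{|x|<\zeta\}$ if $\alpha<1$, and $O=\{-\zeta\le x<0\}$ if $\alpha=1$.
\begin{itemize}
\item Outside $O$, $h(x)$ and $\phi'(a)$ have the same sign, and the second term is at least $cMr^{q-\alpha}$. We fix $M$ so that \eqref{eq:gen} is at least $1$ there.
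\item In $O$, the first two terms are at least $-C(1+M)\zeta^{q-\alpha}$, and $h(x+\zeta)-h(x)\ge c\zeta^{1-\alpha}$. We fix $M'$ so that \eqref{eq:gen} is at least $1$ there too.
\end{itemize}
Let $T_\eps=1\wedge\inf\{t:|X_t|\vee\zeta^\eps_t>1/2\}$. Since $\Psi(0,\eps)\ge0$ and $\Psi\le M'\zeta^q$, Dynkin's formula gives $\E T_\eps\le M'\,\E(\zeta^\eps_1)^q$. If $\zeta_1=0$ a.s., the right side tends to $0$ with $\eps$. But $T_\eps$ then tends to $1\wedge\inf\{t:|X_t|>1/2\}>0$, a contradiction. \qed

\subsection{Proof of (c)}

We use the main jumps to record time integrals of $f$. This leads to a second order equation whose non-uniqueness is of the kind studied in \cite{GLMNS}. Define
\[
g(x)=c_0\sum_{k\ge0}3^{-k\beta}\cos(3^kx),\qquad u(x)=-c_0\sum_{k\ge0}3^{-k(\alpha+\beta)}\cos(3^kx),
\]
with $c_0>0$ so small that $|g|\le1/2$. Then $g$ is $\beta$-H\"older and $g(x+\pi)=-g(x)$. Since $1<\alpha+\beta<2$, the derivative $u'$ is bounded and $(\alpha+\beta-1)$-H\"older. Term by term, $\mathcal Au=g$. Consider the system
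\begin{equation}\label{eq:sys}
I_t=\int_0^t\big(g(S_s+\zeta_s)-g(S_s)\big)ds,\qquad\zeta_t=\eps+\int_0^te^{-4s}|e^{-2I_s}-1|\,ds,\qquad0\le\eps\le1/2 .
\end{equation}
Any solution has $|I_t|\le t$, hence $0\le\zeta_t\le1$. The coefficients are continuous, so weak solutions exist by Euler approximation and tightness. For the same reason, solutions with $\eps\to0$ have weak limit points, and these solve \eqref{eq:sys} with $\eps=0$.

\medskip\noindent\textbf{Step 1.} We embed \eqref{eq:sys}, with $\eps=0$, in \eqref{eq:lim}. Take $f=1+g$ and $\psi\equiv20\pi$, and let $\nu_0$ be uniform on $\{0,\pi,4\pi,9\pi\}$. The twelve nonzero differences of the numbers $0,1,4,9$ are distinct modulo $20$. Choose bounded Lipschitz functions $k_0,k_1$, constant on each interval $[j\pi-1,j\pi+1]$, $j\in\mathbb Z$, as follows.
\begin{itemize}
\item $k_0(\cdot+20\pi)=k_0$. It equals $1$ for $j=4,9$, and $0$ for the other $j\in\{0,\dots,19\}$.
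\item $k_1(\cdot+20\pi)=-k_1$. It equals $1$ for $j=3$, $-1$ for $j=1$, and $0$ for the other $j\in\{0,\dots,19\}$.
\end{itemize}
Put
\[
b(x,m)=64\int k_0(x-x')m(dx')\ \Big|\iint k_1(x'-x'')m(dx')m(dx'')\Big| .
\]
This function is bounded, continuous and Lipschitz.

Given a solution of \eqref{eq:sys} with $\eps=0$, let $\cC=\sigma(S,I,\zeta)$. Take $(\bar X_0,\bar\pi)$ independent of $\cC$, and set
\[
\bar X_t=\bar X_0+S_t+\zeta_t\ind_{\{\bar X_0\in\{4\pi,9\pi\}\}}+20\pi P_t ,
\]
where $P$ counts the atoms of $\bar\pi$ with $z\le f(\bar X_{s-})$. For the four initial values the rates are $1\pm g(S_s)$ and $1\pm g(S_s+\zeta_s)$. Thus $\bar\mu_s(f)=1$ and $J=S$.

Given $\cC$ and $\bar X_0=j\pi$, the variable $P_t$ is Poisson. Call its mean $n_j$, so that $(-1)^{P_t}$ has conditional mean $e^{-2n_j}$. We have $n_0+n_1=2t$ and $n_4=n_0+I_t$. For $m=\bar\mu_t$, the double integral in $b$ therefore equals
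\[
\tfrac1{16}\big(e^{-2n_4-2n_1}-e^{-2n_1-2n_0}\big)=\tfrac1{16}e^{-4t}(e^{-2I_t}-1).
\]
The single integral at $x=\bar X_t$ equals $\frac14\ind_{\{\bar X_0\in\{4\pi,9\pi\}\}}$. So $\bar X$ solves \eqref{eq:lim}.

The measure $\bar\mu_1$ is carried by a translate of $\pi\mathbb Z$ if and only if $\zeta_1=0$. Since $I=\zeta=0$ solves \eqref{eq:sys}, it suffices to show that a limit point as $\eps\to0$ has $\P(\zeta_1>0)>0$.

\medskip\noindent\textbf{Step 2.} Let $\eps>0$. Put
\[
w(x,\zeta)=u(x+\zeta)-u(x),\qquad\Delta(x,\zeta,r)=w(x+r,\zeta)-w(x,\zeta),\qquad\Theta(x,\zeta)=\int\Delta(x,\zeta,r)^2\,\nu^\alpha(dr).
\]
We claim that
\begin{equation}\label{eq:Theta}
c\,\zeta^{\alpha+2\beta}\le\Theta(x,\zeta)\le C\zeta^{\alpha+2\beta}\qquad\text{for }0<\zeta\le1 .
\end{equation}
The upper bound follows from $\alpha+2\beta<2$ and from
\[
|\Delta|\le C\min\big(|r|\zeta^{\alpha+\beta-1},\ \zeta|r|^{\alpha+\beta-1},\ \zeta\big).
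\]
For the lower bound, choose $n=3^k$ with $1<n\zeta\le3$. Let $\chi$ be a Schwartz function whose Fourier transform is supported in $(1/2,2)$ and equals $1$ at $1$. It isolates one frequency, so that
\[
\Big|\int\Delta(x,\zeta,r)\,n\chi(nr)\,dr\Big|=\frac{c_0}2n^{-\alpha-\beta}|e^{in\zeta}-1|\ge c\,\zeta^{\alpha+\beta}.
\]
By the Cauchy--Schwarz inequality, the left side is at most $C\Theta^{1/2}n^{-\alpha/2}$. This proves \eqref{eq:Theta}.

Apply It\^o's formula to the partial sums of $u$ and pass to the limit. This gives
\[
w(S_t,\zeta_t)=w(0,\eps)+I_t+M_t+\int_0^tu'(S_s+\zeta_s)\,d\zeta_s ,
\]
where $M$ is the square integrable compensated sum of the jumps $\Delta(S_{s-},\zeta_s,S_s-S_{s-})$. Since $\zeta$ is nondecreasing, $|I_t+M_t|\le3\|u'\|_\infty\zeta_t$.

\medskip\noindent\textbf{Step 3.} Let $q=(1+\alpha+2\beta)/3<1$. Choose $\zeta_*\in(0,1/2)$ so small that, for $\zeta\le\zeta_*$, we have $|\Delta|\le\zeta^q$ and $3\|u'\|_\infty\zeta\le\zeta^q/2$. Let $\phi\ge0$ be smooth with compact support, with $\phi(a)=a^2$ on $[-2,2]$. Put $\Psi(M,\zeta)=\zeta^{1-q}(M'+\phi(M/\zeta^q))$. With $a=M_t/\zeta_t^q$, the drift of $\Psi(M_t,\zeta_t)$ is
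\[
\zeta^{-q}\dot\zeta\,\big[(1-q)(M'+\phi(a))-qa\phi'(a)\big]+\zeta^{1-q}\int\big[\phi(a+\zeta^{-q}\Delta)-\phi(a)-\phi'(a)\zeta^{-q}\Delta\big]\nu^\alpha(dr).
\]
We bound it before $T_\eps=1\wedge\inf\{t:\zeta_t\ge\zeta_*\}$. The first term is nonnegative when the constant $M'$ is large.
\begin{itemize}
\item If $|a|\le1$, the second term equals $\zeta^{1-3q}\Theta$, which is at least $c$ by \eqref{eq:Theta}.
\item If $|a|>1$, the second term is at least $-C\zeta^{1-3q}\Theta\ge-C$. Moreover $|I|\ge\zeta^q/2$, so $\dot\zeta\ge c|I|\ge c\,\zeta^q/2$. The first term is then at least $cM'-C$.
\end{itemize}
For large $M'$ the drift is therefore bounded below by a positive constant not depending on $\eps$. Hence $\E T_\eps\le C\,\E\zeta_1^{1-q}$.

If $\zeta_1\to0$ in probability along a sequence $\eps\to0$, the right side tends to $0$ while $\E T_\eps\to1$. This is impossible, so every limit point has $\P(\zeta_1>0)>0$. \qed

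\section{Appendix}

The first lemma is the standard time change for stable integrals; see for instance \cite{Ka}.

\begin{lemma}\label{lem:clock}
Let $a$ be predictable with values in a compact subset of $(0,\infty)$. Put $A_t=\int_0^ta_sds$, $\tau=A^{-1}$ and $\mathcal G_t=\cF_{\tau_t}$.
\begin{enumerate}
\item If $S^\alpha$ is an $(\cF_t)$-L\'evy process distributed as $S$, then $(\int_0^\cdot a_s^{1/\alpha}dS^\alpha_s)\circ\tau$ is a $(\mathcal G_t)$-L\'evy process distributed as $S$.
\item The image of an $(\cF_t)$-Poisson measure with intensity $ds\,dz\,n(du)$ by $(s,z,u)\mapsto(A_s,z/a_s,u)$ is a $(\mathcal G_t)$-Poisson measure with the same intensity.
\item With $a_s=\bar\mu_{s-}(f)$, these operations turn a solution of \eqref{eq:lim} into a solution of \eqref{eq:clock} satisfying \eqref{eq:corr}, with the same $\cC$. With $a_s=1/\rho_{s-}(f)$, they perform the inverse transformation.
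\end{enumerate}
\end{lemma}

\begin{proof}
Write $\E e^{iuS_1}=e^{\Upsilon(u)}$. By strict stability, $\Upsilon(a^{1/\alpha}u)=a\Upsilon(u)$. So $\exp(iu\int_0^ta_s^{1/\alpha}dS_s^\alpha-\Upsilon(u)A_t)$ is a local martingale, bounded on bounded intervals. Optional stopping at the bounded times $\tau_t$ proves the first claim.

The map in the second claim is predictable and preserves $ds\,dz\,n(du)$. So the image has this deterministic compensator, and is Poisson by \cite[II.4.8]{JS}.

For the third claim, the change of variables divides the drift and the firing threshold by $a$, which gives $B$ and $F$. Since $a$ is $\cC$-measurable, so is the new L\'evy process. Given $\cC$, the old Poisson measure is transformed by a deterministic measure-preserving map. Hence the initial value and the new Poisson measure are again independent of $\cC$. The new marginals $\rho_t=\bar\mu_{\tau_t}$ are $(\mathcal G_t)$-adapted. The inverse transformation is treated in the same way.
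\end{proof}

\begin{lemma}\label{lem:occ}
Let $S$ be an $(\cF_t)$-L\'evy process, and let $(T_k)$ be the jump times of an $(\cF_t)$-Poisson process independent of $S$. Let
\[
Z=Z_0+S+G+\sum_kj_k\ind_{[T_k,\infty)},
\]
where $Z$ and $G$ are adapted and $G$ is $K$-Lipschitz. Then $\P(Z_t\in\cN)=0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
If $\alpha\le1$, then $\cN$ is empty. Let $\alpha>1$, and let $p_t$ be the density of $S_t$. By scaling and \eqref{eq:split}, $\|p_t'\|_{L^1}\le t^{-1/\alpha}\|p'\|_{L^1}$. So the functions
\[
r_0=\int_0^\infty e^{-t}p_t\,dt,\qquad r_1=\int_0^\infty e^{-t}|p'_t|\,dt
\]
are integrable. For a smooth $\phi\ge0$ with compact support, let $u(x)=\int\phi(a)r_0(a-x)da\ge0$. This is the $1$-resolvent of $S$ applied to $\phi$. It\^o's formula gives
\[
\E\int_0^\infty e^{-t}\phi(Z_t)dt\le\E u(Z_0)+K\,\E\int_0^\infty e^{-t}|u'(Z_t)|dt+\E\sum_ke^{-T_k}u(Z_{T_k})\le\int\phi(a)r(a)\,da,
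\]
where
\[
r(a)=\E r_0(a-Z_0)+K\,\E\int_0^\infty e^{-t}r_1(a-Z_t)dt+\E\sum_ke^{-T_k}r_0(a-Z_{T_k}).
\]
By Fubini's theorem $r$ is integrable, and it does not depend on $\phi$. So the discounted occupation measure of $Z$ is absolutely continuous.
\end{proof}

\end{document}
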